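\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\II}{\mathrm{II}_1}
\newcommand{\E}{E_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\mathcal U}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Pa}{\mathcal P_\alpha}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[The middle interval for extremal subfactors]
{A short proof of the middle interval theorem\\for extremal subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
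Let $N\subset M$ be an extremal subfactor of finite index $d>4$.
C\'aceres recently proved that every scalar $\alpha$ with
$d\alpha(1-\alpha)\ge1$ is the conditional expectation onto $N$ of a
projection of $M$, which determines Popa's relative dimension set. We
give a shorter proof. We keep the variational starting point, but replace
the dimension count for spectral rectangles, and the perturbation theory
it requires, by one elementary inequality in a finite von Neumann algebra.
We also construct directly the symmetric enveloping trace that both proofs
use.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The trace $\tau$ of a $\II$ factor $M$ is a dimension function on its
projections, with range $[0,1]$. Given a subfactor $N\subset M$, one can
measure a projection $p$ more finely by the operator $\E(p)$, where $\E$
is the trace-preserving conditional expectation onto $N$. This measurement
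is constrained by the Jones index $d=[M:N]$ \cite{Jones83}, since
$\E(p)\ge d^{-1}p$ by the Pimsner--Popa inequality \cite{PP86}. The scalars
it can produce form Popa's \emph{relative dimension set} \cite{Popa89},
\[
 \Lam(M,N)=\{\alpha\in[0,1]:\ \alpha1=\E(p)\text{ for a projection }p\in M\}.
\]

Popa determined this set when $d\le4$. For $4<d<\infty$, put
\[
 t_d=\frac{1-\sqrt{1-4/d}}2,\qquad a_0=0,\qquad a_{k+1}=\frac1{d(1-a_k)} .
\]
He showed that the points of $\Lam(M,N)$ outside the \emph{middle interval}
$(t_d,1-t_d)$ are $t_d$, $1-t_d$, the $a_k$ and the $1-a_k$. He left open
what happens inside that interval for irreducible inclusions
\cite[Problem~5.4.3]{Popa89}. C\'aceres \cite{Caceres} recently settled
the problem for all extremal inclusions, a class that contains the
irreducible ones. We refer to that paper for the history and the
consequences, and to \cite{BC} for infinite index.

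\subsection*{Main result}
We give a simpler proof of the main theorem of \cite{Caceres}. The proof
given there is the only earlier one that we know of.

\begin{mainthm}[C\'aceres]\label{thm:A}
If the $\II$ subfactor $N\subset M$ is extremal and has finite index
$d>4$, then $\Lam(M,N)$ contains $[t_d,1-t_d]$, and
\[
 \Lam(M,N)=\{a_k:k\ge0\}\cup[t_d,1-t_d]\cup\{1-a_k:k\ge0\}.
\]
\end{mainthm}

Like \cite{Caceres}, we take the endpoints and the discrete part from
Popa's 1989 theorem, and we use his trace on $C^*(M,M^{\op},e_N)$. All
other inputs are textbook facts about $\II$ factors.

\subsection*{Strategy of the proof}
Fix $\alpha$ in the middle interval, so that $\alpha(1-\alpha)>d^{-1}$, and
fix a small $\epsilon>0$. Among the projections of trace $\alpha$, let $p$
minimize a perturbation, of size $\epsilon^3$, of the function
$r\mapsto\norm{\E(r)-\alpha}_2^{1/2}$. Put $a=\E(p)$ and
$\sigma=\norm{a-\alpha}_2$. On $L^2(M)$ consider the Jones projection $e_N$
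and the operators
\[
 A\colon x\mapsto ax-xa,\qquad P\colon x\mapsto px(1-p).
\]
In the $2$-norm of Popa's trace, the positive part $A_+$ satisfies
\begin{equation}\label{eq:chain}
 \sqrt{\alpha(1-\alpha)}\,\sigma\ \le\ \norm{PA_+}_2\ \le\
 \norm{e_NA_+}_2+4\epsilon^2\sigma\ =\ (d^{-1/2}+4\epsilon^2)\,\sigma .
\end{equation}
This forces $\sigma=0$. The two outer relations in \eqref{eq:chain} are
computations with the spectral distribution of $a$. The middle one follows
from the minimality of $p$ and Lemma~\ref{lem:key}. That lemma rests on
the fact that a similarity cannot decrease the $2$-norm of a self-adjoint
operator.

The perturbed minimization with this exponent is due to C\'aceres, as is
the idea of playing Popa's trace against Chebyshev's covariance
inequality. What is new is the use of the single operator $A$, together
with Lemma~\ref{lem:key}. In \cite{Caceres} the spectrum of $a$ is split at
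a balanced threshold, which leads to a two-parameter family of rectangles
$rMs$. Each rectangle is rotated under projections of $N$ by means of a
Davis--Kahan estimate and then subjected to a dimension count, and the
resulting inequalities are integrated
\cite[Lemmas~3.2 and 5.1--5.3]{Caceres}. Our proof needs no threshold, no
family of rectangles, no Davis--Kahan estimate and no integration of
tails. It also constructs the minimizer by hand, in place of an appeal to a
general variational principle.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states Popa's two theorems.
Section~\ref{sec:key} contains the inequality for positive parts and
Section~\ref{sec:min} the minimizer. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:trace} is an optional supplement
that constructs Popa's trace directly. With it, the proof for the open
middle interval uses only the basic theory of the index and of bimodules.

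\subsection*{AI use statement}
This paper, including its proofs, was produced by an AI model (Claude,
Anthropic).

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $N\subset M$ are $\II$ factors and $d=[M:N]<\infty$. On an
algebra with a given tracial state $\varphi$ we write
$\norm x_2=\varphi(x^*x)^{1/2}$, and $\norm x$ is the operator norm. A
self-adjoint $x$ has positive and negative parts $x_\pm$. We view $M$ as a
subspace of $L^2(M)$, with $\ip xy=\tau(y^*x)$. An element $y\in M$ acts on
$L^2(M)$ by left multiplication, and $y^{\op}$ denotes right multiplication
by $y$.

\subsection{The basic construction}
We recall some standard facts \cite{Jones83,PP86}. The projection $e_N$ of
$L^2(M)$ onto $L^2(N)$ extends $\E$ and commutes with $N$ and $N^{\op}$. The
linear span $M_1$ of $Me_NM$ is a $\II$ factor, equal to $(N^{\op})'$. Its
tracial state is $d^{-1}\Tr$, where $\Tr(xe_Ny)=\tau(xy)$. The commutant
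$N'$ is a $\II$ factor as well, and $N\subset M$ is called \emph{extremal}
when the tracial state $\tau'$ of $N'$ agrees with $\tau$ on $N'\cap M$.

\subsection{The relative dimension set}
The following result accounts for everything in Theorem~\ref{thm:A} except
the open middle interval.

\begin{theorem}[Popa {\cite[Thms.~5.1--5.2]{Popa89}}]\label{thm:popa}
If $d>4$, then
\[
 \Lam(M,N)\setminus(t_d,1-t_d)=\{a_k,\,1-a_k:k\ge0\}\cup\{t_d,\,1-t_d\}.
\]
\end{theorem}

\subsection{The symmetric enveloping trace}
Write $\mathcal S_0$ for the $C^*$-algebra on $L^2(M)$ generated by $M$,
$M^{\op}$ and $e_N$. Extremality enters only through the next theorem, which
is reproved in Section~\ref{sec:trace}.

\begin{theorem}[Popa {\cite[Thm.~2.1]{Popa99}}]\label{thm:trace}
If $N\subset M$ is extremal, there is a tracial state $\varphi$ on
$\mathcal S_0$.
\end{theorem}

As observed in \cite[Lemma~3.1]{Caceres}, such a state satisfies
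\begin{equation}\label{eq:values}
\begin{aligned}
 \varphi(xy^{\op})&=\tau(x)\tau(y)&&(x,y\in M),\\
 \varphi(xy^{\op}e_N)&=d^{-1}\tau(x)\tau(y)&&(x,y\in N).
\end{aligned}
\end{equation}
Indeed, each left side is a bounded tracial functional of $x$ and of $y$
separately. On a $\II$ factor every such functional is a multiple of the
trace. The two constants are $\varphi(1)=1$ and $\varphi(e_N)=d^{-1}$, the
latter because $\varphi$ restricts to the tracial state of $M_1$.

\section{An inequality for positive parts}\label{sec:key}

If $Z$ is similar to a self-adjoint element $X$ of a tracial algebra, then
$\norm X_2^2=\varphi(Z^2)\le\norm Z_2^2$. For matrices this is a case of
Schur's eigenvalue inequality \cite{Schur}. We apply it to a similarity
that carries a part of $PB_+$ close to a part of $QA_+$.

\begin{lemma}\label{lem:key}
Let $S$ be a von Neumann algebra with a faithful normal tracial state
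$\varphi$. Let $P,Q\in S$ be projections, let $A,B\in S$ be self-adjoint,
and let $0<\delta\le1$. Suppose that
\[
 [Q,A]=0,\qquad[P,B]=0,\qquad PBP\le2PQP,\qquad\norm{A-B}_2\le\delta^3 .
\]
Then $\norm{PA_+}_2\le\norm{QA_+}_2+4\delta^2$.
\end{lemma}

\begin{proof}
In the decomposition $A-B=(A_+-B_+)+(B_--A_-)$, the two summands have inner
product $\varphi(A_+B_-)+\varphi(B_+A_-)\ge0$. Hence
$\norm{A_+-B_+}_2\le\delta^3$.

The projection $R=P\,\mathbf 1_{[2\delta^2,\infty)}(B)$ commutes with $B$.
The element $X=RB_+$ is self-adjoint and $\norm{PB_+-X}\le2\delta^2$, so
\begin{equation}\label{eq:cut}
 \norm{PA_+}_2\le\norm X_2+2\delta^2+\delta^3 .
\end{equation}
We may therefore assume that $R\ne0$.

Put $T=QR$. Compressing $PBP\le2PQP$ by $R$ gives $T^*T\ge\delta^2R$. Let
$L=(T^*T)^{-1}T^*$, with the inverse taken in $RSR$. Then $RL=L$, $LT=R$,
and $TL=QL$ is a projection. Also $LL^*=(T^*T)^{-1}$, so
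$\norm L\le\delta^{-1}$.

Now let $Z=TXL$. Since $LT=R$, we have
$\varphi(Z^2)=\varphi(TX^2L)=\varphi(X^2)$, and the Cauchy--Schwarz
inequality gives $\norm X_2\le\norm Z_2$. Since $Q$ commutes with $A_+$,
\[
 Z=QB_+L=(QA_+)(QL)+Q(B_+-A_+)L .
\]
Thus $\norm X_2\le\norm Z_2\le\norm{QA_+}_2+\delta^2$. Insert this in
\eqref{eq:cut}.
\end{proof}

\section{A perturbed minimizer}\label{sec:min}

The next lemma is a form of \cite[Cor.~4.3 and Lemma~4.4]{Caceres}. Its
first step is the iteration behind the Borwein--Preiss principle
\cite{BP,LiShi}, which takes only a few lines in this setting.

\begin{lemma}\label{lem:min}
Let $0<\alpha<1$ and $\eta>0$. There are a projection $p\in M$ of trace
$\alpha$ and an element $0\le h\le1$ of $M$ with the following property.
If
\[
 a=\E(p),\qquad\sigma=\norm{a-\alpha}_2,\qquad b=a-\eta\sigma^{3/2}h,
\]
then $[p,b]=0$ and
\begin{equation}\label{eq:hessian}
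 \ip{bx-xb}x\le2\norm{\E(x)}_2^2\qquad\bigl(x\in pM(1-p)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the minimizer.} The set $\Pa$ of projections of trace
$\alpha$ is $\norm\cdot_2$-closed in the unit ball of $M$, hence complete.
For $r\in\Pa$ put $F(r)=\norm{\E(r)-\alpha}_2^2$. Starting from
$f_1=4F^{1/4}$, choose $p_n\in\Pa$ and define $f_{n+1}$ by
\[
 f_n(p_n)\le\inf f_n+8^{-n},\qquad
 f_{n+1}(r)=f_n(r)+\eta2^{-n}\norm{r-p_n}_2^2 .
\]
Since $f_{n+1}(p_n)=f_n(p_n)$,
\[
 \eta2^{-n}\norm{p_{n+1}-p_n}_2^2
 =\bigl(f_{n+1}(p_{n+1})-f_{n+1}(p_n)\bigr)
 +\bigl(f_n(p_n)-f_n(p_{n+1})\bigr)\le2\cdot8^{-n}.
\]
So $p_n$ converges to some $p\in\Pa$. Put $h=\sum_{n\ge1}2^{-n}p_n$. As
$\norm{r-p_n}_2^2=2\alpha-2\tau(p_nr)$, the functions $f_n$ converge
uniformly to the continuous function
$4F(r)^{1/4}-2\eta\tau(hr)+2\eta\alpha$. Hence $p$ minimizes this function.

\emph{Step 2: its variations.} If $\sigma=0$, then $b$ is a scalar and there
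is nothing to prove. Otherwise, minimality and the concavity of the fourth
root give, for all $r\in\Pa$,
\[
 2\eta\,\tau(h(r-p))\le4F(r)^{1/4}-4F(p)^{1/4}
 \le\sigma^{-3/2}\bigl(F(r)-F(p)\bigr).
\]
Since $F(r)-F(p)=2\tau(a(r-p))+\norm{\E(r-p)}_2^2$, we obtain
\begin{equation}\label{eq:quadratic}
 2\tau(b(r-p))+\norm{\E(r-p)}_2^2\ge0 .
\end{equation}
For $x\in pM(1-p)$ and real $t$, take $r=e^{t(x^*-x)}pe^{-t(x^*-x)}$. Then
\[
 r-p=t(x+x^*)+t^2(x^*x-xx^*)+O(|t|^3)
\]
in operator norm. The coefficient of $t$ in \eqref{eq:quadratic} must
vanish, so $\tau(b(x+x^*))=0$. For $x=pb(1-p)$ this reads
$2\norm x_2^2=0$, whence $[p,b]=0$. The coefficient of $t^2$ must be
nonnegative, so for every $x\in pM(1-p)$,
\[
 2\ip{bx-xb}x=2\tau\bigl(b(xx^*-x^*x)\bigr)
 \le\norm{\E(x+x^*)}_2^2\le4\norm{\E(x)}_2^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

By Theorem~\ref{thm:popa}, it suffices to show that every
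$\alpha\in(t_d,1-t_d)$ lies in $\Lam(M,N)$. For such $\alpha$ we have
$\alpha(1-\alpha)>d^{-1}$, so there is $0<\epsilon<1$ with
\begin{equation}\label{eq:margin}
 d^{-1/2}+4\epsilon^2<\sqrt{\alpha(1-\alpha)} .
\end{equation}
Take $p,h,a,\sigma,b$ from Lemma~\ref{lem:min} with $\eta=\epsilon^3$. We
claim that $\sigma=0$, that is, $\E(p)=\alpha1$.

Suppose not, and put $\delta=\epsilon\sqrt\sigma\in(0,1)$. Let $\varphi$ be
the trace of Theorem~\ref{thm:trace}, and define elements of $\mathcal S_0$
by
\[
 A=a-a^{\op},\qquad B=b-b^{\op},\qquad P=p(1-p)^{\op}.
\]
We check the hypotheses of Lemma~\ref{lem:key} with $Q=e_N$. We have
$[e_N,A]=0$ because $a\in N$, and $[P,B]=0$ because $[p,b]=0$. The operator
$P$ is the projection onto the closure of $pM(1-p)$, so \eqref{eq:hessian}
says that $PBP\le2Pe_NP$. Finally,
$\norm{A-B}=\delta^3\norm{h-h^{\op}}\le\delta^3$. These relations pass to
the GNS representation $\pi$ of $\varphi$, and $\varphi$ induces a faithful
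normal tracial state on $S=\pi(\mathcal S_0)''$. The lemma gives
\begin{equation}\label{eq:middle}
 \norm{PA_+}_2\le\norm{e_NA_+}_2+4\epsilon^2\sigma .
\end{equation}

It remains to evaluate the two norms. Let $\mu$ be the spectral
distribution of $a$ with respect to $\tau$. It is a probability measure on
$[0,1]$ with mean $\alpha$ and variance $\sigma^2$. For
$g\in C([0,1]^2)$,
\begin{align*}
 \varphi\bigl(e_N\,g(a,a^{\op})\bigr)&=d^{-1}\iint g(s,t)\,d\mu(s)\,d\mu(t),\\
 \varphi\bigl(P\,g(a,a^{\op})\bigr)&=\iint s(1-t)\,g(s,t)\,d\mu(s)\,d\mu(t).
\end{align*}
For monomials $g$, these formulas follow from \eqref{eq:values} and
$\tau(pa^k)=\tau(\E(p)a^k)=\tau(a^{k+1})$. The general case follows by
uniform approximation.

Take $g(s,t)=\max(s-t,0)^2$, so that $g(a,a^{\op})=(A_+)^2$. By symmetry,
$\iint g=\frac12\iint(s-t)^2=\sigma^2$. Hence
\[
 \norm{e_NA_+}_2^2=d^{-1}\sigma^2 .
\]
For a nondecreasing function $u$ we have Chebyshev's inequality
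\[
 \int(s-\alpha)u(s)\,d\mu(s)
 =\int(s-\alpha)\bigl(u(s)-u(\alpha)\bigr)\,d\mu(s)\ge0,
\]
and the sign is reversed when $u$ is nonincreasing. Our $g$ is
nondecreasing in $s$ and nonincreasing in $t$. Applying the inequality in
each variable in turn gives
\[
 \norm{PA_+}_2^2=\iint s(1-t)\,g\ \ge\ \alpha\iint(1-t)\,g\ \ge\
 \alpha(1-\alpha)\iint g=\alpha(1-\alpha)\sigma^2 .
\]
So \eqref{eq:middle} yields
$\sqrt{\alpha(1-\alpha)}\,\sigma\le(d^{-1/2}+4\epsilon^2)\sigma$, contrary to
\eqref{eq:margin}. This proves Theorem~\ref{thm:A}.\qed

\section{A direct construction of the trace}\label{sec:trace}

Popa's proof of Theorem~\ref{thm:trace} uses the relative Dixmier property,
an averaging theorem in operator norm. We show that averaging in Hilbert
space is enough: $\varphi(T)$ can be defined as a mean value of $\ip{Tu}u$
over the unitary group $\U(M)$. The ingredients are familiar. The
symmetric enveloping algebra is described through bimodules in \cite{PV},
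and the relation between extremality and central vectors is developed in
\cite{Burns,Penneys}.

Assume that $N\subset M$ is extremal. Fix a Pimsner--Popa basis
\cite[Prop.~1.3]{PP86}, that is, a finite family $(m_j)$ in $M$ with
\[
 x=\sum_jm_j\E(m_j^*x),\quad\text{or equivalently}\quad
 x=\sum_j\E(xm_j)m_j^*,\qquad\text{for all }x\in M,
\]
and put $k=\sum_jm_j^*m_j$. Testing on $T=xe_Ny$ shows that
$\Tr(T)=\sum_j\ip{Tm_j}{m_j}$ for $T\in M_1$. The canonical
anti-isomorphism of $N'$ onto $M_1$ sends $w\in N'\cap M$ to $w^{\op}$, so
$\tau(kw)=\Tr(w^{\op})=d\tau'(w)=d\tau(w)$. This gives a known form of
extremality (see, for example, \cite{BB}):
\begin{equation}\label{eq:extremal}
 E_{N'\cap M}(k)=d1 .
\end{equation}

An \emph{$M$-bimodule} is a Hilbert space with commuting normal unital left
and right actions of $M$. For a vector $\xi$ in it, let $\xi^M$ be the
orthogonal projection of $\xi$ onto the space of vectors that commute with
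$M$. It is the element of least norm in the closed convex hull of
$\{u\xi u^*:u\in\U(M)\}$. Define $\xi^N$ in the same way.

\begin{lemma}\label{lem:central}
In every $M$-bimodule, $\xi^M=d^{-1}\sum_jm_j\xi^Nm_j^*$.
\end{lemma}

\begin{proof}
The vector $\xi'=\sum_jm_j\xi^Nm_j^*$ commutes with every $x\in M$, since
\[
 x\xi'=\sum_{i,j}m_i\E(m_i^*xm_j)\xi^Nm_j^*
 =\sum_{i,j}m_i\xi^N\E(m_i^*xm_j)m_j^*=\xi'x .
\]
Let $\omega$ be any vector commuting with $M$. The normal functional
$z\mapsto\ip{z\xi^N}\omega$ on $M$ is invariant under conjugation by
$\U(N)$, so it factors through $E_{N'\cap M}$. By \eqref{eq:extremal},
\[
 \ip{\xi'}\omega=\ip{k\xi^N}\omega=d\ip{\xi^N}\omega=d\ip\xi\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\mathcal A$ be the $*$-algebra generated by $M$, $M^{\op}$ and $e_N$.
Say that a pair of vectors $(\xi,\zeta)$ in an $M$-bimodule $H$
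\emph{represents} $T\in\mathcal A$ if
\[
 \ip{Tx}y=\ip{x\xi}{\zeta y}\qquad(x,y\in M).
\]
The pair $(1,1)$ in $L^2(M)$ represents the identity. If $(\xi,\zeta)$
represents $T$ and $c\in M$, then $Tc$, $cT$, $Tc^{\op}$ and $c^{\op}T$ are
represented, in this order, by
\begin{equation}\label{eq:pairs}
 (\xi,c^*\zeta),\qquad(\xi,\zeta c^*),\qquad(c\xi,\zeta),\qquad(\xi c,\zeta).
\end{equation}
Moreover $Te_N$ is represented by $(1\otimes\xi,1\otimes\zeta)$ in the
bimodule $L^2(M)\otimes_NH$, whose inner product is
$\ip{x\otimes\xi}{y\otimes\zeta}=\ip{\E(y^*x)\xi}\zeta$. Linear combinations
are represented in direct sums. So every $T\in\mathcal A$ is represented by
some pair, and we set
\[
 \varphi(T)=\ip{\xi^M}\zeta=\ip\xi{\zeta^M}.
\]

Since $\ip{u\xi u^*}\zeta=\ip{Tu}u$, this number lies in the closed convex
hull of $\{\ip{Tu}u:u\in\U(M)\}$. In particular it vanishes when $T=0$, so
direct sums show that $\varphi$ is well defined and linear. It also follows
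that $|\varphi(T)|\le\norm T$ and $\varphi(1)=1$. Hence $\varphi$ extends to
a state on $\mathcal S_0$.

By \eqref{eq:pairs}, $\varphi(Tc)=\varphi(cT)$ and
$\varphi(Tc^{\op})=\varphi(c^{\op}T)$. It remains to treat the generator
$e_N$. The map $\xi\mapsto1\otimes\xi$ is an $N$-bimodular isometry, so
$(1\otimes\xi)^N=1\otimes\xi^N$. Lemma~\ref{lem:central} now gives
\[
 d\,\varphi(Te_N)=\sum_j\ip{m_j\otimes\xi^Nm_j^*}{1\otimes\zeta}
 =\sum_j\ip{\xi^N\E(m_j)m_j^*}\zeta=\ip{\xi^N}\zeta .
\]
The right side lies in the closed convex hull of
$\{\ip{Tv}v:v\in\U(N)\}$, and this set is $\{0\}$ when $T$ is replaced by
$(1-e_N)T$. Therefore $\varphi(Te_N)=\varphi(e_NTe_N)$ for all
$T\in\mathcal A$. Taking adjoints gives
$\varphi(e_NT)=\varphi(e_NTe_N)$ as well. Thus
$\varphi(Te_N)=\varphi(e_NT)$, and $\varphi$ is tracial.
\end{proof}

\end{document}
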